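# A short proof of the sharp difference prophet inequalities with observation costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all three sharp difference prophet inequalities of Samuel-Cahn, Harten and Kösters for $[0,1]$-valued i.i.d. random variables with a cost per observation. We show directly that every instance is dominated by a Bernoulli instance, with the same or a larger cost, in which stopping at once is optimal. The proof uses only backward induction, Jensen's inequality and one-variable calculus.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with values in $[0,1]$, and let $c\ge0$. For $n\ge1$ put

$$
M_n=E\max_{1\le i\le n}(X_i-ic),\qquad v_n=\sup_\tau E(X_\tau-\tau c),\qquad D_n=M_n-v_n,
$$

where $\tau$ ranges over stopping rules with values in $\{1,\dots,n\}$. Write $x^+=\max(x,0)$, and let $[x]$ be the largest integer *strictly* smaller than $x$.

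**Theorem** (Samuel-Cahn, Harten, Kösters; see [9]).

(a) *For fixed $0<c\le1$ and all $n\ge1$,*
$$
D_n\le\begin{cases}[1/c]\,c\,(1-c)^{[1/c]+1},& c\le 1/2,\\ (1-c)/4,& c\ge1/2.\end{cases}
$$

(b) *For fixed $n\ge1$ and all $c\ge0$,*
$$
D_n\le d_n:=\frac{n-1}{n+1}\Bigl(1-\frac1{n+1}\Bigr)^n.
$$

(c) *For all $c\ge0$ and all $n\ge1$, $D_n<e^{-1}$.*

*All bounds are best possible.*

### Previous proofs

Samuel-Cahn [10] stated (c) and versions of (a) and (b). Harten [3] found a gap in her reduction to Bernoulli variables and corrected the constants. He proved (a) and (c), gave the extremal examples, and conjectured (b); see also [4]. Kösters [9] proved (b). My account of [3, 4] follows [9].

The case $EX\le c$ reduces readily to Bernoulli variables. The difficulty is the case $EX>c$, for which the known proofs use two different arguments, each resting on an earlier prophet inequality.

* For (a), Harten applies Jones's inequality [7] for independent variables with observation costs to an auxiliary sequence, and then makes further estimates.
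* For (b), Kösters normalizes the support, discretizes the law, and embeds the instance in a one-parameter family along which $D_n$ is convex. One endpoint is a Bernoulli problem, handled by Harten's calculations. The other is a zero-cost problem, handled by the i.i.d. theorem of Hill and Kertz [6], with numerical comparisons for $n=2,3,4$.

I know of no later simplification. The recent sharp additive bounds in [2, 8] concern single-threshold rules without observation costs.

### What is new

The Theorem is known; the contribution is its proof. For $0\le p\le 1$ and $c\ge0$ define

$$
H_n(p,c)=\sum_{j=1}^{n-1}p(1-p)^j(1-jc)^+ .
$$

**Proposition.** *For every law of $X$, every $c\ge0$ and every $n\ge1$, there is $p\in[0,1]$ such that*
$$
D_n\le H_n\bigl(p,\max(p,c)\bigr).
$$
*If $X$ is Bernoulli$(p)$ and $p\le c$, then $D_n=H_n(p,c)$.*

The new part is the case $EX>c$, for which Kösters remarked that "a direct reduction to Bernoulli variables does not seem possible". Such a reduction is possible if the cost is allowed to increase. It follows from one geometric decay estimate, inequality (4) below.

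The Proposition yields (a), (b), (c) and their sharpness together. It replaces both of the arguments above and removes the need for the theorems of Jones and of Hill and Kertz. The case $c=0$ needs no separate treatment.

The only fact we quote from optimal stopping is backward induction [1, Theorem 3.2]: with $v_0=0$,

$$
v_{i+1}=E\max(X,v_i)-c=v_i+E(X-v_i)^+-c\qquad(i\ge0). \tag{1}
$$

## 2. Proof of the Proposition

Throughout, $q=1-p$. Since $q^j(1-jp)=jq^{j+1}-(j-1)q^j$, we have

$$
\sum_{j=1}^k q^j(1-jp)=kq^{k+1}\qquad(k\ge0). \tag{2}
$$

We first bound the prophet's value. This step is the standard balayage device of Hill and Kertz [5, 6], written as a coupling.

**Lemma.** *Let $0\le t<1$ and $p=E(X-t)^+/(1-t)$. Then*
$$
M_n\le E\max(X,t)-c+\sum_{j=1}^{n-1}pq^j(1-t-jc)^+ .
$$
*Equality holds if $t=0$ and $X$ is Bernoulli.*

*Proof.* Let $U_1,\dots,U_n$ be i.i.d. uniform on $(t,1)$ and independent of the $X_i$. Put $B_i=\mathbf 1\{U_i<X_i\}$. The $B_i$ are i.i.d. Bernoulli$(p)$, and $Z_i=t+(1-t)B_i$ satisfies
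$$
E(Z_i\mid X_1,\dots,X_n)=\max(X_i,t)\ge X_i .
$$
By Jensen's inequality, $M_n\le E\max_{i\le n}(Z_i-ic)$.

If the first success among $B_1,\dots,B_n$ occurs at time $j+1$, where $1\le j\le n-1$, this maximum equals $Z_1-c+(1-t-jc)^+$. That event has probability $pq^j$. In all other cases the maximum equals $Z_1-c$. Taking expectations gives the bound. If $t=0$ and $X$ is Bernoulli, then $Z_i=X_i$, so equality holds. ∎

**Case 1: $EX\le c$** (as in Harten [3]). Here $v_1\le0$, so (1) gives $v_i=EX-c$ for all $i\ge1$. The Lemma with $t=0$ gives $D_n\le H_n(p,c)$ with $p=EX\le c$, and equality holds for Bernoulli variables.

**Case 2: $EX>c$.** If $X=1$ almost surely, then $D_n=0$ and any $p$ will do. Otherwise, the nondecreasing map $v\mapsto E\max(X,v)-c$ sends numbers below $1$ to numbers below $1$. Since $v_1>v_0$, we get
$$
0=v_0\le v_1\le\dots\le v_n<1 .
$$
Set
$$
t=v_{n-1},\qquad p=\frac{E(X-t)^+}{1-t},\qquad \delta_i=p(1-v_i)-c .
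$$
By (1), $\delta_{n-1}=v_n-v_{n-1}\ge0$, so $p\ge c$. Let $k$ be the number of $j\in\{1,\dots,n-1\}$ with $jc<1-t$. As $E\max(X,t)-c=v_n$, the Lemma gives

$$
D_n\le\sum_{j=1}^k pq^j(1-t-jc)=\sum_{j=1}^k q^j\bigl(\delta_{n-1}+c(1-jp)\bigr). \tag{3}
$$

We now bound $\delta_{n-1}$. For each $x\le1$, the ratio
$$
\frac{(x-s)^+}{1-s}=\Bigl(1-\frac{1-x}{1-s}\Bigr)^+
$$
is nonincreasing in $s<1$. For $i\le n-1$ we have $v_i\le t$, and therefore $E(X-v_i)^+\ge p(1-v_i)$. By (1), this says $v_{i+1}-v_i\ge\delta_i$. Hence
$$
\delta_{i+1}=\delta_i-p(v_{i+1}-v_i)\le q\,\delta_i .
$$
Since $\delta_0=p-c\ge0$ and $k\le n-1$,

$$
\delta_{n-1}\le q^{n-1}(p-c)\le q^k(p-c). \tag{4}
$$

Insert (4) into (3), and use $\sum_{j=1}^kq^j\le kq$ and (2):
$$
D_n\le k(p-c)q^{k+1}+kcq^{k+1}=kpq^{k+1}=\sum_{j=1}^kpq^j(1-jp)\le H_n(p,p).
$$
As $p\ge c$, this proves the Proposition. ∎

## 3. Proof of the Theorem

It remains to maximize an explicit function of $p$. The extremal examples below are Harten's.

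### Parts (b) and (c)

Take $p$ from the Proposition, and let $k$ be the number of $j\in\{1,\dots,n-1\}$ with $jp<1$. Since $H_n$ is nonincreasing in its second argument, (2) gives
$$
D_n\le H_n(p,p)=kp(1-p)^{k+1}\le d_{k+1}.
$$
The last step holds because $p(1-p)^{k+1}$ increases up to $p=1/(k+2)$ and decreases afterwards. The sequence
$$
d_m=\Bigl(1-\frac1m\Bigr)\Bigl(1-\frac1{m+1}\Bigr)^{m+1}
$$
increases strictly to $e^{-1}$, since its two factors increase strictly to $1$ and $e^{-1}$. Thus $D_n\le d_n<e^{-1}$.

For Bernoulli$(p)$ variables with $p=c=1/(n+1)$, the Proposition gives
$$
D_n=H_n(p,p)=(n-1)p(1-p)^n=d_n.
$$
So (b) is sharp, and letting $n\to\infty$ shows that (c) is sharp.

### Part (a) for $1/2\le c\le1$

Only the term $j=1$ of $H_n$ can be nonzero, so
$$
D_n\le p(1-p)(1-c)\le(1-c)/4.
$$
Equality holds for Bernoulli$(1/2)$ variables and any $n\ge2$. At $c=1/2$, both formulas in (a) equal $1/8$.

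### Part (a) for $0<c<1/2$

Let $H(p,c)=\sum_{j\ge1}p(1-p)^j(1-jc)^+$, a finite sum with $H_n\le H$. We show that $H(p,\max(p,c))$ is largest at $p=c$.

*(i) The range $p\ge c$.* For each $k\ge1$, (2) gives $H(p,p)=kp(1-p)^{k+1}$ when $1/(k+1)\le p\le 1/k$. This is decreasing there, because $p>1/(k+2)$. These closed intervals cover $(0,1]$, so $H(p,p)\le H(c,c)$.

*(ii) The range $p\le c$.* Put $k=[1/c]$, so that $k\ge2$ and $kc\le1$. Then
$$
\frac{\partial H}{\partial p}(p,c)=\sum_{j=1}^k\bigl(1-(j+1)p\bigr)(1-p)^{j-1}(1-jc).
$$
The terms with $j<k$ are nonnegative, since $(j+1)p\le kc\le1$. The first term is $(1-2p)(1-c)\ge c(1-2c)$. The last term is at least $-c(1-2c)$, because
$$
1-(k+1)p\ge-c\qquad\text{and}\qquad 0\le(1-p)^{k-1}(1-kc)\le1-2c .
$$
So the derivative is nonnegative, and $H(p,c)\le H(c,c)$.

The Proposition and (2) now give
$$
D_n\le H(c,c)=[1/c]\,c\,(1-c)^{[1/c]+1}.
$$
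For Bernoulli$(c)$ variables and $n\ge[1/c]+1$, we have $D_n=H_n(c,c)=H(c,c)$, so the bound is attained. This completes the proof of the Theorem. ∎

## 4. Two remarks

**Relation to Kösters's proof.** For the discretized laws in [9], our $p$ in Case 2 equals $P(X=1)$. The Bernoulli$(p)$ instance with cost $p$ is then the endpoint $\beta=0$ of his family. Case 2 shows that this endpoint alone dominates the original instance. This explains why the zero-cost endpoint, and with it the Hill–Kertz theorem, can be dropped.

**Fixing both $n$ and $c$.** For $1/(n+1)\le c<1/2$, the same proof shows that the maximum of $D_n$ over all laws is
$$
H_n(c,c)=kc(1-c)^{k+1},\qquad k=\min(n-1,[1/c]),
$$
attained by Bernoulli$(c)$ variables. To see this, use $H_n$ in place of $H$. In (i), the leftmost piece becomes $(n-1)p(1-p)^n$ on $1/(n+1)\le p\le1/(n-1)$, which is still decreasing. Step (ii) used only $k\ge2$ and $kc\le1$, and for $k=1$ the derivative is a single nonnegative term.

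## References

1. Y. S. Chow, H. Robbins and D. Siegmund, *Great Expectations: The Theory of Optimal Stopping*, Houghton Mifflin, Boston, 1971.
2. A. Goldenshluger, Y. Malinovsky and A. Zeevi, Optimal single threshold stopping rules and sharp prophet inequalities, arXiv:2404.12949 (2024).
3. F. Harten, Ph.D. thesis, Universität Münster, 1996.
4. F. Harten, A. Meyerthole and N. Schmitz, *Prophetentheorie*, Teubner, Stuttgart, 1997.
5. T. P. Hill and R. P. Kertz, Additive comparisons of stop rule and supremum expectations of uniformly bounded independent random variables, *Proc. Amer. Math. Soc.* 83 (1981), 582–585.
6. T. P. Hill and R. P. Kertz, Comparisons of stop rule and supremum expectations of i.i.d. random variables, *Ann. Probab.* 10 (1982), 336–345.
7. M. Jones, Prophet inequalities for cost of observation stopping problems, *J. Multivariate Anal.* 34 (1990), 238–253.
8. I. Kleiner, Exact finite-horizon difference prophet inequalities for randomized single-threshold rules, arXiv:2611.38122 (2026).
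9. H. Kösters, Difference prophet inequalities for $[0,1]$-valued i.i.d. random variables with cost for observations, *Ann. Probab.* 32 (2004), 3324–3332; arXiv:math/0503589.
10. E. Samuel-Cahn, A difference prophet inequality for bounded i.i.d. variables, with cost for observations, *Ann. Probab.* 20 (1992), 1222–1228.
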